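# A SHORT DERIVATION OF THE OPTIMAL SPATIAL SUBSAMPLE SIZE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nordman and Lahiri (2004) found the subsample size that minimizes the asymptotic mean square error of subsampling variance estimators for mixing random fields on a lattice. We give a short and complete proof of their theorem under weaker hypotheses. The variance of the estimator is found by writing it as an average over triples of subsamples and comparing it with the same average for white noise. The bias reduces to a single variance identity. For convex regions, the lattice point count in the bias is evaluated by sweeping the region along the lag, a method that works in every dimension. Two of the original statements need corrections, which are explained by examples.

## 1. Introduction

This article concerns the choice of subsample size when the variance of a spatial statistic is estimated by subsampling. A stationary random field is observed at the lattice points of a large region $R_n=\Delta_nR_0\subset\mathbb R^d$, where $R_0$ is a fixed template and $\Delta_n$ is diagonal. The statistic is recomputed on translates of a smaller copy $bR_0$, which may be overlapping (OL) or nonoverlapping (NOL). The scaled sample variance of the resulting values is the estimator. Its bias falls and its variance rises as $b$ grows.

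For time series, this balance was studied by Carlstein (1986) and Künsch (1989). Politis and Romano (1993) obtained the best order of $b$ for rectangles, and Sherman (1996) treated general planar regions. Nordman and Lahiri (2004), hereafter NL, determined the constant. For smooth functions of a sample mean, their main result (Theorem 5.1) is that the optimal size is asymptotic to

$$
b^{\rm opt}=\left(\frac{\det(\Delta_n)B_0^2}{dK\tau^4}\right)^{1/(d+2)}. \tag{1.1}
$$

Here $\tau^2$ is the limiting variance of the statistic, $K$ depends on the template and the design, and $B_0$ is a bias constant.

The proof in NL, the only one we know in this generality, is long. Its variance expansion removes boundary strips from pairs of subsamples, applies the central limit theorem of Bolthausen (1982), and passes through a truncated double limit. The two designs are treated separately, as are five remainder terms. Several steps are deferred to Nordman (2002). The evaluation of $B_0$ for convex templates rests on a separate study of lattice point discrepancies, limited to $d\le3$ [cf. Nordman (2002) and, for the plane, Nordman and Lahiri (2011)].

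We replace these arguments by three observations.

1. The estimator is exactly an average over triples of subsamples. Only a small fraction of pairs of triples contributes to its variance, and for those pairs an $o(1)$ approximation of the covariance is enough. Nonlinearity, centering, unequal subsample sizes and spatial dependence are thus removed together, for both designs.
2. The square root of the expected estimator is a seminorm in the function that defines the statistic. For the bias, this function may therefore be replaced by a polynomial.
3. Sweeping a convex set through about $b$ steps of a lattice vector multiplies the required count by about $b$. The crudest lattice point estimate is then sufficient, in any dimension.

Several ingredients are borrowed. The summability of cumulants under mixing is classical [cf. Doukhan and León (1989) and Andrews (1991)]. Nordman (2009) used cumulants to simplify variance calculations for block bootstraps of a time series mean. Averaging over tuples and counting the pairs of tuples that interact goes back to Hoeffding (1948). The separation of near from distant subsamples, and the variance identity for a linear statistic, also appear in NL. The volume version of our counting formula is the derivative of the set covariogram [cf. Matheron (1975)]; see Alonso-Gutiérrez, Lucas and Martín Goñi (2025) for related lattice inequalities. The proofs below quote only a covariance inequality and the basic algebra of cumulants.

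Two statements of NL cannot be proved as printed. For $d=1$, the nonlinear part of $B_0$ has the wrong sign, and we prove (1.1) with the corrected constant. Also, their formula for $B_0$ for nearly convex templates requires a mild restriction on which boundary points are included.

Section 2 sets out the estimators and assumptions. Sections 3 and 4 state the variance and bias expansions, and Section 5 gives the optimal size. Section 6 contains examples, including those behind the two corrections. The proofs occupy Sections 7 and 8.

## 2. Subsample variance estimators

### 2.1. The sampling region

Let $\{Z(s):s\in\mathbb L\}$ be a strictly stationary $\mathbb R^p$-valued field on $\mathbb L=t+\mathbb Z^d$, with mean $\mu$. Put $X(s)=Z(s)-\mu$. We write $|A|$ for cardinality and $\operatorname{vol}$ for volume. For a finite nonempty $A\subset\mathbb L$, let

$$
\bar X(A)=|A|^{-1}\sum_{s\in A}X(s),\qquad W(A)=|A|^{1/2}\bar X(A).
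$$

The template $R_0\subset(-1/2,1/2]^d$ is a Borel set containing a neighborhood of the origin. It satisfies the *boundary condition* of NL: as $a\downarrow0$, only $O(a^{1-d})$ cubes of the grid $a\mathbb Z^d$ meet both $\overline{R_0}$ and $\overline{R_0^c}$. The sampling region is $R_n=\Delta_nR_0$, with $\Delta_n$ a positive diagonal matrix. The observed sites are $\mathcal S_n=\mathbb L\cap R_n$.

Let $H:\mathbb R^p\to\mathbb R$ be Borel and differentiable at $\mu$, with gradient $\nabla$ there, and put $\theta=H(\mu)$. The quantity to be estimated is

$$
\tau_n^2=|\mathcal S_n|\operatorname{Var}H(\mu+\bar X(\mathcal S_n)).
$$

### 2.2. The two designs

Let $\Lambda_n$ be another positive diagonal matrix. The subsamples are

$$
E_i=x_i+\Lambda_nR_0,\qquad A_i=\mathbb L\cap E_i,\qquad i\in J,
$$

where

- for the OL design, $x_i=i$ and $J=\{i\in\mathbb Z^d:i+\Lambda_nR_0\subset R_n\}$;
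- for the NOL design, $x_i=\Lambda_ni$ and $J=\{i\in\mathbb Z^d:\Lambda_n(i+(-1/2,1/2]^d)\subset R_n\}$.

Write $\operatorname{av}$ for the average over indices in $J$. With $N_i=|A_i|$ and $\hat\theta_i=H(\mu+\bar X(A_i))$, the estimator is

$$
\hat\tau_n^2=\operatorname{av}_iN_i(\hat\theta_i-\tilde\theta)^2,\qquad \tilde\theta=\operatorname{av}_i\hat\theta_i .
$$

### 2.3. Assumptions

Let $\lambda$ and $b$ be the largest entries of $\Delta_n$ and $\Lambda_n$, respectively, and set

$$
\omega=\det\Lambda_n/\det\Delta_n.
$$

The following consequence of Assumptions A.1 and A.2 of NL is in force throughout.

**Assumption A.** The diagonal entries of $\Delta_n$ are of exact order $\lambda$, and those of $\Lambda_n$ are of exact order $b$. Moreover, $b\to\infty$ and $b^{d+1}/\lambda^d\to0$.

In particular, $b=o(\lambda)$ and $\omega=o(1/b)$.

Distances and neighborhoods in $\mathbb R^d$ refer to the $l^\infty$ norm, while $\|\cdot\|$ is the Euclidean norm. Let $\alpha(u,l)$ be the supremum of $|\Pr(F_1\cap F_2)-\Pr(F_1)\Pr(F_2)|$ over events determined by the field on two sets that have at most $l$ sites each and lie at distance at least $u$. The letter $\mathcal C$ denotes constants that may change from line to line. In the next conditions, $r\ge2$ is an integer.

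**Condition $M_r$.** For some $0<\delta\le1$, with $\eta=\delta/(2r+\delta)$, and some $0<\kappa<(2r-1-1/d)/\eta$,

$$
\mathrm E\|Z(t)\|^{2r+\delta}<\infty,\qquad \alpha(u,l)\le\mathcal C\alpha_1(u)l^\kappa,\qquad \sum_{u\ge1}u^{(2r-1)d-1}\alpha_1(u)^\eta<\infty .
$$

**Condition $G_h$.** $|H(x)|\le\mathcal C(1+\|x\|^h)$ for all $x$.

**Condition $S$.** There is a polynomial $P$ of degree at most $1+2/d$ such that $H(\mu+x)=P(x)+o(\|x\|^{1+2/d})$ as $x\to0$.

Condition $M_r$ merges Assumption A.3 and Condition $M_r$ of NL. Their Assumption A.4, which serves the central limit theorem, is not needed.

Their smoothness condition $D_m$ asks that $H$ be $m$ times continuously differentiable, with derivatives of order $m$ bounded by $\mathcal C(1+\|x\|^a)$. By Taylor's formula, $D_m$ implies $G_{m+a}$. It also implies $S$ if $m\ge3$, or if $m=2$ and $d\ge2$.

Finally, let

$$
\Sigma=\sum_{k\in\mathbb Z^d}\mathrm E[X(t)X(t+k)'],\qquad \sigma(k)=\operatorname{Cov}(\nabla'X(t),\nabla'X(t+k)),\qquad \tau^2=\sum_k\sigma(k).
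$$

All series of moments used below converge absolutely, by Lemma 7.2.

## 3. Variance expansions

Let $\varrho(x)=\operatorname{vol}(R_0\cap(x+R_0))/\operatorname{vol}R_0$, and define

$$
K=\frac1{\operatorname{vol}R_0}\int_{\mathbb R^d}\varrho(x)^2\,dx\quad\text{(OL)},\qquad K=\frac1{\operatorname{vol}R_0}\quad\text{(NOL)}.
$$

The OL value is the constant $K_0$ of NL.

**THEOREM 3.1.** *Suppose that $M_r$ and $G_{(r-1)/2}$ hold for some $r\ge3$. Then, for either design,*

$$
\operatorname{Var}(\hat\tau_n^2)=2K\tau^4\omega+o(\omega).
$$

Taking $r=5+2a$ gives Theorem 3.1 of NL.

## 4. Bias expansions

In Sections 4 and 5, as in NL, the subsamples have a common scale in all directions, so that $\Lambda_n=bI$. The bias depends on the limits

$$
C(k)=\lim_{n\to\infty}b^{1-d}\operatorname{av}_i|A_i\setminus(A_i+k)|,\qquad k\in\mathbb Z^d. \tag{4.1}
$$

For the OL design, and for the NOL design with integer $b$, the $A_i$ are lattice translates of one another. The average is then superfluous, and (4.1) is condition (4.2) of NL.

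Under Condition $S$, split $P$ into homogeneous parts,

$$
P=\theta+P_1+P_2+P_3,\qquad P_1(x)=\nabla'x,\qquad P_2(x)=x'Qx,
$$

where parts of degree above $1+2/d$ vanish. With $Z_\infty\sim\mathcal N(0,\Sigma)$, put

$$
\begin{aligned}
\gamma={}&\operatorname{Var}P_2(Z_\infty)+2\mathrm E[P_1(Z_\infty)P_3(Z_\infty)]\\
&+2\sum_{k,l\in\mathbb Z^d}\mathrm E[P_1(X(t))\,X(t+k)'QX(t+l)]
\end{aligned}
$$

and

$$
B_0=\frac1{\operatorname{vol}R_0}\Big(\sum_{k\in\mathbb Z^d}C(k)\sigma(k)-I_{\{d=1\}}\gamma\Big). \tag{4.2}
$$

**THEOREM 4.1.** *Suppose that $M_r$, $G_r$ and $S$ hold for some $r>1+2/d$, and that the limits (4.1) exist. Then, for either design,*

$$
\mathrm E\hat\tau_n^2-\tau_n^2=-B_0/b+o(1/b).
$$

**Remark 4.1.** The moment and smoothness hypotheses follow from those of Theorems 4.1, 4.2 and 6.1 of NL, on taking $r=3+a$, $5-d+a$ and $2+a$, respectively. For $d\ge2$, (4.2) is their constant. For $d=1$, they print $+C_\infty$ in place of $-\gamma$. Their $C_\infty$ has the same three terms as $\gamma$, apart from factorial normalizations. Example 3 shows that the sign must be as in (4.2).

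We next evaluate $C(k)$. For $k\ne0$, let $V(k)$ be $\|k\|$ times the $(d-1)$-dimensional volume of the orthogonal projection of $R_0$ onto $k^\perp$. For $d=1$ this means $V(k)=|k|$. Set $V(0)=0$.

**THEOREM 4.2.** *Let $d\ge1$ and $k\in\mathbb Z^d\setminus\{0\}$. Suppose that $B^\circ\subset R_0\subset\overline B$ for a convex set $B$, and that the lines parallel to $k$ meet $R_0$ in a bounded number of intervals. Then, uniformly over translates $E=x+bR_0$, both*

$$
|\mathbb L\cap(E\setminus(E+k))|\qquad\text{and}\qquad\operatorname{vol}(E\setminus(E+k))
$$

*equal $V(k)b^{d-1}+O(b^{d-2})$. Hence $C(k)=V(k)$ for both designs, whether or not $b$ is an integer.*

**Remark 4.2.** Single points count as intervals. The condition on lines is automatic if $R_0$ is convex, if $B$ is strictly convex, or if $R_0$ is an open polytope together with some of its relatively open faces. It is absent from NL, but Example 4 shows that it cannot simply be omitted. For general convex templates, NL left the case $d\ge4$ open.

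## 5. Asymptotically optimal subsample sizes

Fix the regions $R_n$, the design and the limits $C(k)$. Call a sequence $b=b_n$ *admissible* if it satisfies Assumption A and (4.1). For a convex template, with $C=V$, only Assumption A is required.

**THEOREM 5.1.** *Suppose that $M_r$, $G_{(r-1)/2}$ and $S$ hold, where $r\ge3$ if $d\ge2$ and $r\ge4$ if $d=1$. Let $\tau^2>0$ and $B_0\ne0$. Then every admissible sequence satisfies*

$$
\mathrm E(\hat\tau_n^2-\tau_n^2)^2=\left(\frac{B_0^2}{b^2}+\frac{2K\tau^4b^d}{\det\Delta_n}\right)(1+o(1)). \tag{5.1}
$$

*With $b^{\rm opt}$ as in (1.1),*

$$
\liminf_{n\to\infty}\,(b^{\rm opt})^2\,\mathrm E(\hat\tau_n^2-\tau_n^2)^2\ge(1+2/d)B_0^2,
$$

*and the normalized mean square error converges to this bound if and only if $b/b^{\rm opt}\to1$. Such sequences satisfy the growth conditions on $b$ in Assumption A.*

**Remark 5.1.** Theorem 5.1 of NL assumes $D_2$ and $M_{5+2a}$ for $d\ge2$, and $D_3$ and $M_{7+2a}$ for $d=1$. These are the cases $r=5+2a$ and $r=7+2a$ above. Their Remark 5.1 on polynomial $H$ is also covered: take $r=5$ for quadratic $H$ and $r=3$ for affine $H$. In the affine case $r=3$ suffices even for $d=1$, because Step 1 in the proof of Theorem 4.1 is then unnecessary and the other steps use only $\deg P\le r-1$.

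## 6. Examples

**Example 1.** For a box with sides $\ell_1,\dots,\ell_d$ parallel to the axes and $d\ge2$, Theorem 4.2 gives

$$
B_0=\sum_k\sum_{j=1}^d\frac{|k_j|}{\ell_j}\,\sigma(k).
$$

The OL constant is $K=(2/3)^d$.

**Example 2.** Let $R_0$ be the open ball of radius $1/2$ with $d\ge2$, and let $v_d$ be the volume of the unit ball. Then

$$
B_0=\frac{2v_{d-1}}{v_d}\sum_k\|k\|\sigma(k).
$$

The coefficient is $4/\pi$ for $d=2$ and $3/2$ for $d=3$, as in NL. For $d=4$ it is $16/(3\pi)$.

**Example 3.** Let $d=1$, $R_0=(-1/2,1/2]$ and $H(x)=x+x^2$, with independent standard normal observations. For the NOL design with integer $b$, direct calculation gives

$$
\mathrm E\hat\tau_n^2=(1-|J|^{-1})(1+2/b),\qquad \tau_n^2=1+2/|\mathcal S_n|.
$$

The bias is $2/b+o(1/b)$, in agreement with $B_0=-\gamma=-2$. The formula printed in NL gives a negative bias here. The sign affects $B_0^2$ whenever both terms in (4.2) are nonzero.

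**Example 4.** Let $d=2$ and $t=0$. Form $R_0$ from $(-1/2,1/2)^2$ by adding the points $(y,1/2)$ for which $|y|<1/2$ and $y$ is a rational with odd denominator. Take $b\equiv2\pmod4$. Then $\mathbb Z^2\cap bR_0$ consists of $b-1$ full rows and the $b/2$ points of the top edge with even abscissa. For $k=(1,0)'$, each full row and each of these points contributes one to the count in (4.1). Thus $C(k)=3/2$, whereas $V(k)=1$.

Boundary points therefore cannot be included arbitrarily, as Theorem 4.2 of NL permits. This affects only the identification of $C$ with $V$, and not Theorem 5.1.

## 7. Proofs for variance expansions

Write $\|\cdot\|_w$ for the $L^w$ norm, and put

$$
\beta=(2r-1)d,\qquad q=2+\delta/r,
$$

so that $2/q=1-\eta$. Error terms are uniform in all subsample indices. Since $\kappa\eta<(\beta-1)/d$, Condition $M_r$ gives

$$
\sum_{u\ge1}u^{\beta-1}\alpha(u,l)^\eta\le\mathcal C\,l^{(\beta-1)/d}. \tag{7.1}
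$$

We use two standard facts.

*The covariance inequality* [Doukhan (1994), page 9, Theorem 3]. Let $U$ and $U'$ be determined by two sets of at most $l$ sites at distance at least $u$. If $1/w+1/w'\le1-\eta$, then

$$
|\operatorname{Cov}(U,U')|\le8\|U\|_w\|U'\|_{w'}\,\alpha(u,l)^\eta. \tag{7.2}
$$

*Cumulants* [Brillinger (1981), Section 2.3]. Joint cumulants are multilinear and are polynomials in the joint moments. They vanish when the variables split into two nonempty independent groups. Conversely, each joint moment is a polynomial in the cumulants.

The first lemma collects what is needed from the boundary condition.

**LEMMA 7.1.**

(a) *$|A_i\cap A_j|=\operatorname{vol}(E_i\cap E_j)+O(b^{d-1})$. In particular, $N_i\sim\operatorname{vol}(R_0)\det\Lambda_n$. Also $|\mathcal S_n|\sim\operatorname{vol}R_n$.*

(b) *For all $k\in\mathbb Z^d$, $|A_i\setminus(A_i+k)|\le\mathcal C\|k\|b^{d-1}$ and $|\mathcal S_n\setminus(\mathcal S_n+k)|\le\mathcal C\|k\|\lambda^{d-1}$.*

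(c) *For the NOL design, $|J|\sim\operatorname{vol}(R_0)/\omega$. For the OL design, $|J|\sim\operatorname{vol}R_n$, and all but $o(|J|)$ indices $i\in J$ have every integer point within distance $b$ of $i$ in $J$.*

PROOF. By the boundary condition, the $a$-neighborhood of $\partial R_0$ has volume $O(a)$ for bounded $a$. After scaling, the $u$-neighborhoods of $\partial E_i$ and $\partial R_n$ have volumes $O(ub^{d-1})$ and $O(u\lambda^{d-1})$ for $1\le u\le3b$.

Center a unit cube at each lattice point. This shows that the number of lattice points in a bounded Borel set differs from its volume by at most the volume of the $1$-neighborhood of its boundary. It also shows that the number within distance $u$ of the boundary is at most the volume of the $(u+1)$-neighborhood.

Part (a) follows, since $\partial(E_i\cap E_j)\subset\partial E_i\cup\partial E_j$. For a unit vector $k$, the sites counted in (b) lie within distance $1$ of the boundary. The general case follows because $k\mapsto|A\setminus(A+k)|$ is subadditive.

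For (c), the NOL cells lie in $R_n$ and cover all points of $R_n$ farther than $b$ from its boundary. In the OL case, $J\subset R_n$, and each integer point of $R_n$ farther than $2b$ from the boundary has the stated property. The exceptional points have volume, or number, $O(b\lambda^{d-1})=o(\lambda^d)$. □

Let $X^*(s)$, $s\in\mathbb L$, be independent $\mathcal N(0,\Sigma)$ vectors. A star indicates a quantity computed from this white noise. Write $W_i=W(A_i)$.

**LEMMA 7.2.** *Assume $M_r$.*

(a) *The cumulants of the field of orders $2,\dots,2r$ are absolutely summable over their lags, and $\sum_k\|k\||\sigma(k)|<\infty$.*

(b) *Uniformly in $A$, $\mathrm E\|W(A)\|^{2r}\le\mathcal C$, and the third moments of $W(A)$ are $O(|A|^{-1/2})$.*

(c) *Joint moments of order at most four of the vectors $W_i$, $i\in J$, differ by $o(1)$ from those of the $W_i^*$. Moreover, for any three coordinates,*

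$$
N_i^{1/2}\,\mathrm E[W_{i,a_1}W_{i,a_2}W_{i,a_3}]\to\sum_{k,l}\mathrm E[X_{a_1}(t)X_{a_2}(t+k)X_{a_3}(t+l)].
$$

PROOF. Fix $2\le m\le2r$ and coordinates $a_1,\dots,a_m$. Let

$$
c(k_2,\dots,k_m)=\operatorname{cum}\big(X_{a_1}(t),X_{a_2}(t+k_2),\dots,X_{a_m}(t+k_m)\big).
$$

Suppose that $u=\max_j\|k_j\|_\infty\ge1$. Along some axis the $m$ sites span a length of at least $u$, so they split into two groups at distance at least $u/m$. Replace the variables of one group, jointly, by an independent copy. The cumulant becomes zero. Each moment entering it either is unchanged or changes by the covariance of two subproducts, which have at most $2r$ factors in total. Hölder's inequality and (7.2) therefore give

$$
|c(k_2,\dots,k_m)|\le\mathcal C\alpha(\lceil u/m\rceil,2r)^\eta .
$$

There are $O(u^{(m-1)d-1})$ lag tuples with a given $u$. Since $(m-1)d\le\beta$ and $d+1\le\beta$, both claims in (a) follow from (7.1).

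For finite sets $B_1,\dots,B_m\subset\mathbb L$, multilinearity and stationarity give

$$
\begin{aligned}
&\operatorname{cum}\Big(\sum_{s\in B_1}X_{a_1}(s),\dots,\sum_{s\in B_m}X_{a_m}(s)\Big)\\
&\qquad=\sum_{k_2,\dots,k_m}c(k_2,\dots,k_m)\,|B_1\cap(B_2-k_2)\cap\dots\cap(B_m-k_m)|.
\end{aligned}\tag{7.3}
$$

This is $O(|B_1|)$. Thus the cumulants of $W(A)$ of order $m$ are $O(|A|^{1-m/2})$, which proves (b).

Now let the $B_j$ be subsamples. By Lemma 7.1(b), deleting the shifts changes the count in (7.3) by at most $\mathcal C\min\{b^d,b^{d-1}\sum_j\|k_j\|\}$. By dominated convergence, (7.3) is uniformly equal to

$$
|B_1\cap\dots\cap B_m|\sum c+o(b^d).
$$

For $m=2$, this says that the covariances of the $W_i$ and the $W_i^*$ agree up to $o(1)$. The cumulants of orders three and four are $o(1)$ for the $W_i$ and zero for the $W_i^*$, so the moments agree as claimed. The case $m=3$ with $B_1=B_2=B_3$ gives the last assertion. □

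The next lemma handles every Taylor remainder that we shall meet.

**LEMMA 7.3.** *Assume $M_r$. Let $0<u<v$, $w\ge1$ and $vw\le2r$. Suppose that $f$ is Borel, $|f(x)|\le\mathcal C(1+\|x\|^v)$, $f(0)=0$ and $f(x)=o(\|x\|^u)$ as $x\to0$. Then, uniformly as $|A|\to\infty$,*

$$
\|f(\bar X(A))\|_w=o(|A|^{-u/2}).
$$

PROOF. For each $\varepsilon>0$ we have $|f(x)|\le\varepsilon\|x\|^u+\mathcal C_\varepsilon\|x\|^v$. By Lemma 7.2(b), the norm is at most $\mathcal C\varepsilon|A|^{-u/2}+\mathcal C_\varepsilon|A|^{-v/2}$. □

For a triple $\pi=(i,j,l)\in J^3$, put $A_\pi=A_i\cup A_j\cup A_l$. Call two triples $\pi,\pi'$ *near* if the distance between $A_\pi$ and $A_{\pi'}$ is at most $b$, and *far* otherwise.

**LEMMA 7.4.** *Assume $M_r$. The proportion of near pairs of triples is $O(\omega)$. If each $U_\pi$ is determined by the field on $A_\pi$ and $\|U_\pi\|_q\le\mathcal C$, then*

$$
\operatorname{av}_{\pi,\pi'}|\operatorname{Cov}(U_\pi,U_{\pi'})|\,I_{\{\pi,\pi'\text{ far}\}}=O(\omega/b).
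$$

*In particular, $\operatorname{av}_{\pi,\pi'}|\operatorname{Cov}(U_\pi,U_{\pi'})|=O(\omega)$.*

PROOF. If $A_i$ and $A_j$ are within distance $u\ge b$, then $\|x_i-x_j\|_\infty\le2u$. For a given $i$, this allows $O(u^d)$ indices $j$ in the OL design and $O((u/b)^d)$ in the NOL design. By Lemma 7.1(c), the proportion of such pairs is $O((u/b)^d\omega)$ in both cases. The same bound, multiplied by nine, holds for pairs of triples. Taking $u=b$ proves the first claim.

Since $\alpha(u,l)$ is nonincreasing in $u$, (7.1) implies

$$
\alpha(u,\mathcal Cb^d)^\eta\le\mathcal Cb^{\beta-1}u^{-\beta}.
$$

Consider the pairs whose distance lies in $(2^mb,2^{m+1}b]$, $m\ge0$. Their proportion is $O(2^{md}\omega)$. By (7.2) with $w=w'=q$, their covariances are $O(b^{-1}2^{-m\beta})$. Sum over $m$, using $\beta>d$. □

PROOF OF THEOREM 3.1. The starting point is the identity

$$
\hat\tau_n^2=\operatorname{av}_\pi U_\pi,\qquad U_{(i,j,l)}=N_i(\hat\theta_i-\hat\theta_j)(\hat\theta_i-\hat\theta_l).
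$$

Put $Y_i=\nabla'W_i$. Apply Lemma 7.3 to $f(x)=H(\mu+x)-\theta-\nabla'x$, with $u=1$, $w=2q$ and $v=r/q$. This is allowed because $r/q>(r-1)/2\ge1$. We obtain

$$
N_i^{1/2}(\hat\theta_i-\theta)=Y_i+o(1)\quad\text{in }L^{2q}.
$$

The $Y_i$ are bounded in $L^{2q}$, and $N_i/N_j\to1$ uniformly. Hence the $U_\pi$ are bounded in $L^q$, and

$$
U_{(i,j,l)}=(Y_i-Y_j)(Y_i-Y_l)+o(1)\quad\text{in }L^q.
$$

Define $U^*_{(i,j,l)}=(Y_i^*-Y_j^*)(Y_i^*-Y_l^*)$. By Lemma 7.2(c), uniformly in $\pi$ and $\pi'$,

$$
\operatorname{Cov}(U_\pi,U_{\pi'})=\operatorname{Cov}(U_\pi^*,U_{\pi'}^*)+o(1).
$$

Use this for the near pairs, whose proportion is $O(\omega)$. The far pairs contribute $o(\omega)$ for the field, by Lemma 7.4, and zero for the white noise. Therefore

$$
\operatorname{Var}\hat\tau_n^2=\operatorname{Var}\big[\operatorname{av}_i(Y_i^*)^2-(\operatorname{av}_iY_i^*)^2\big]+o(\omega). \tag{7.4}
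$$

The $Y_i^*$ are centered Gaussian variables with covariances $\tau^2\rho_{ij}$, where

$$
\rho_{ij}=|A_i\cap A_j|/(N_iN_j)^{1/2}\in[0,1].
$$

Only a proportion $O(\omega)$ of the $\rho_{ij}$ are nonzero. The two terms in brackets in (7.4) thus have variances

$$
2\tau^4\operatorname{av}_{i,j}\rho_{ij}^2=O(\omega)\qquad\text{and}\qquad2\tau^4(\operatorname{av}_{i,j}\rho_{ij})^2=O(\omega^2).
$$

By the Cauchy–Schwarz inequality,

$$
\operatorname{Var}\hat\tau_n^2=2\tau^4\operatorname{av}_{i,j}\rho_{ij}^2+o(\omega).
$$

For the NOL design, the average equals $1/|J|\sim K\omega$.

For the OL design, Lemma 7.1(a) gives $\rho_{ij}=\varrho(\Lambda_n^{-1}(j-i))+O(1/b)$. Both $\rho_{ij}$ and the value of $\varrho$ vanish when $\|j-i\|_\infty>b$. The function $\varrho$ is continuous with compact support. So, for all but the $o(|J|)$ exceptional indices of Lemma 7.1(c), a Riemann sum gives

$$
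\sum_{j\in J}\rho_{ij}^2=\det\Lambda_n\Big(\int\varrho^2+o(1)\Big).
$$

For the exceptional indices the sum is $O(b^d)$. Averaging over $i$ and dividing by $|J|\sim\operatorname{vol}(R_0)\det\Delta_n$ again yields $K\omega(1+o(1))$. □

## 8. Proofs for bias expansions

PROOF OF THEOREM 4.1.

*Step 1: Reduction to a polynomial.* Apply Lemma 7.3 to $f(x)=H(\mu+x)-P(x)$, with $u=1+2/d$, $v=r$ and $w=2$. This gives

$$
|A|^{1/2}\|f(\bar X(A))\|_2=o(|A|^{-1/d}).
$$

Both $(\mathrm E\hat\tau_n^2)^{1/2}$ and $\tau_n$ are seminorms in the function $H(\mu+\cdot)$, and both vanish on constants. They are $o(1/b)$ at $f$, by the last display, and $O(1)$ at $P$, by Lemma 7.2(b). Replacing $H(\mu+\cdot)$ by $P$ therefore changes their squares by $o(1/b)$. We make this replacement from now on.

*Step 2: The variance on one set.* With $W=W(A)$, let

$$
T(A)=|A|^{1/2}\big(P(\bar X(A))-\theta\big)=P_1(W)+|A|^{-1/2}P_2(W)+|A|^{-1}P_3(W).
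$$

Since $\deg P\le r-1$ and $(r-1)q\le2r$, the variables $T(A)$ are bounded in $L^q$. Using

$$
\operatorname{Var}P_1(W)=|A|^{-1}\sum_k|A\cap(A+k)|\sigma(k),
$$

we obtain

$$
\operatorname{Var}T(A)=\tau^2-\frac1{|A|}\sum_k|A\setminus(A+k)|\sigma(k)+\frac{\gamma(A)}{|A|}, \tag{8.1}
$$

where

$$
\gamma(A)=\operatorname{Var}P_2(W)+2\mathrm E[P_1(W)P_3(W)]+2|A|^{1/2}\mathrm E[P_1(W)P_2(W)]+O(|A|^{-1/2}).
$$

Lemma 7.2(b) shows that $\gamma(A)$ is bounded. Lemma 7.2(c) shows that $\gamma(A_i)\to\gamma$ uniformly.

Taking $A=\mathcal S_n$ in (8.1), and using Lemmas 7.1(b) and 7.2(a), gives

$$
\tau_n^2=\tau^2+O(1/\lambda)=\tau^2+o(1/b).
$$

Next take $A=A_i$ and average. The same two lemmas permit dominated convergence in the sum over $k$. Since $N_i\sim b^d\operatorname{vol}R_0$, (4.1) yields

$$
\operatorname{av}_i\operatorname{Var}T(A_i)=\tau^2-\frac{\sum_kC(k)\sigma(k)}{b\operatorname{vol}R_0}+\frac{\gamma}{b^d\operatorname{vol}R_0}+o(1/b).
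$$

The right side equals $\tau^2-B_0/b+o(1/b)$.

*Step 3: The centering.* We have

$$
\mathrm E\hat\tau_n^2=\operatorname{av}_i\operatorname{Var}T(A_i)+\operatorname{av}_iN_i\big\{\operatorname{Var}\tilde\theta-2\operatorname{Cov}(\hat\theta_i,\tilde\theta)+(\mathrm E\hat\theta_i-\mathrm E\tilde\theta)^2\big\}.
$$

The first two terms in braces contribute at most $\mathcal C\operatorname{av}_{i,j}|\operatorname{Cov}(T(A_i),T(A_j))|$ in absolute value. By Lemma 7.4 with $U_{(i,j,l)}=T(A_i)$, this is $O(\omega)=o(1/b)$.

For the third term, Lemma 7.2 gives

$$
N_i(\mathrm E\hat\theta_i-\theta)=\mathrm EP_2(W_i)+o(1)\to\mathrm EP_2(Z_\infty)
$$

uniformly. Since $N_i/N_j\to1$, it follows that $\mathrm E\hat\theta_i-\mathrm E\tilde\theta=o(b^{-d})$. This term therefore contributes $o(b^{-d})$. Combining with Step 2 completes the proof. □

PROOF OF THEOREM 4.2. Suppose first that $R_0$ is convex. In this part we use only that it is bounded and has the origin as an interior point. Let $\nu$ be either volume or counting measure on $\mathbb L$; both are invariant under translation by $k$. Put

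$$
m=\lceil b\rceil,\qquad F=\bigcup_{l=0}^m(E+lk).
$$

By convexity, the integers $l$ for which a given point lies in $E+lk$ are consecutive. Classifying the points of $F$ by the largest such $l\le m$ partitions $F$ into $E+mk$ and the sets $(E\setminus(E+k))+lk$, $0\le l<m$. Hence

$$
\nu(F)=\nu(E)+m\,\nu(E\setminus(E+k)). \tag{8.2}
$$

Choose $c>0$ with $k\in cR_0$. For $a>0$, let $F_a=x+aR_0+[0,mk]$, where $[0,mk]$ is a line segment. For $b>c$, convexity gives $(b-c)R_0+[0,k]\subset bR_0$, and so

$$
F_{b-c}\subset F\subset F_b .
$$

Adding the segment lengthens each nonempty chord parallel to $k$ by $m\|k\|$. Thus

$$
\operatorname{vol}F_a=a^d\operatorname{vol}R_0+ma^{d-1}V(k).
$$

Each of $E$, $F_{b-c}$ and $F_b$ is convex, has diameter $O(b)$, and contains a ball about $x$ with radius of order $b$. The $1$-neighborhood of its boundary therefore lies between its dilates about $x$ by the factors $1\pm\mathcal C/b$, and has volume $O(b^{d-1})$. As in Lemma 7.1, its lattice point count equals its volume up to $O(b^{d-1})$. For either choice of $\nu$, it follows that

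$$
\nu(F)-\nu(E)=mb^{d-1}V(k)+O(b^{d-1}).
$$

Dividing by $m$ and using (8.2) proves the convex case.

In general, $R_0$, $B^\circ$ and $\overline B$ have the same $V(k)$ and differ by null sets. This settles the assertion about volume.

The lattice count is the number of *runs* in $\mathbb L\cap E$, that is, of maximal strings $s,s+k,s+2k,\dots$. For a convex set, this is the number of progressions $s+\mathbb Zk\subset\mathbb L$ that meet it. By the convex case, $V(k)b^{d-1}+O(b^{d-2})$ progressions meet $x+bB^\circ$, and only $O(b^{d-2})$ further ones meet $x+b\overline B$.

A progression of the first kind lies on a line through the interior. Such a line meets $E$ in an interval, so the progression carries exactly one run. A progression of the second kind carries a bounded number of runs, by hypothesis. The result follows. □

PROOF OF THEOREM 5.1. The hypotheses of Theorems 3.1 and 4.1 hold. Adding the variance to the squared bias gives (5.1).

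Put $y=b/b^{\rm opt}$. By (1.1), equation (5.1) becomes

$$
(b^{\rm opt})^2\,\mathrm E(\hat\tau_n^2-\tau_n^2)^2=B_0^2\Big(y^{-2}+\frac2d\,y^d\Big)(1+o(1)).
$$

The function of $y$ in parentheses decreases strictly on $(0,1]$ and increases strictly on $[1,\infty)$. Its minimum is $1+2/d$. This proves the lower bound and shows that it is attained exactly when $y\to1$.

Finally, $b^{\rm opt}$ is of order $\lambda^{d/(d+2)}$, so $b^{\rm opt}\to\infty$ and $(b^{\rm opt})^{d+1}/\lambda^d\to0$. □
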